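# All-Pay Bidding Games: A Gaussian Law and a Reduction to Stochastic Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a bidding game, two players move a token on a graph, and auctions decide who moves. Under first-price Richman bidding, the game is governed by a stochastic game: Eve wins if her share $x$ of the total budget exceeds $1-q$, where $q$ is her value when the auctions are replaced by coin tosses. For *all-pay* bidding, where the loser also pays, no counterpart was known, and even reachability games on general graphs were unsolved.

We establish two such connections. First, for all-pay Richman bidding with any Borel specification, if each single auction has a small influence on $q$, then Eve's optimal winning probability is asymptotically
$$\Phi\big(\sqrt3\,\Phi^{-1}(q)+\sqrt2\,\Phi^{-1}(x)\big),$$
where $\Phi$ is the standard normal distribution function. The formula does not otherwise depend on the game. Second, with no assumption on influences, approximating an all-pay game reduces in polynomial time to solving turn-based stochastic games. This holds for every graph, every prefix-independent Borel specification, and Richman, poorman and taxman payments. Together with the recent polynomial-time algorithm for simple stochastic games, it gives a fully polynomial approximation scheme for all-pay reachability, safety and parity games.

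**Keywords:** bidding games, all-pay auctions, stochastic games.

## 1 Introduction

Bidding games are games on graphs in which the right to move a token is sold at auction. Eve and Adam hold budgets, and Eve wins if the infinite path of the token satisfies a specification. Asadi et al. [2] recently introduced *generalized* bidding games, whose graphs also contain vertices owned by one player. They study first-price Richman bidding, where the higher bidder pays the bid to the opponent. Let $x$ be Eve's share of the total budget, and let $q$ be her value in the stochastic game where fair coins replace the auctions. For parity, mean-payoff and discounted-sum specifications, they show that Eve wins if $q+x>1$ and loses if $q+x<1$.

When bids represent effort or non-refundable fees, the loser pays as well. In such *all-pay* games the players must randomize [11], so the outcome is a probability rather than a threshold. Much less is known here. There is an approximation scheme for acyclic graphs [4], and a solution of mean-payoff and parity games on strongly connected graphs [5]. Avni, Jecker and Žikelić [5] point out two gaps. Reachability all-pay games are unsolved, which blocks the passage to general graphs. Moreover, for reachability, no mechanism except first-price Richman bidding is known to be related to random-turn games. We address both gaps.

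Our first result (Theorem 3) is a closed formula. The *stake* of an auction is the amount by which $q$ depends on who wins it. If all stakes are at most $\delta$, then the value of the all-pay Richman game is
$$\Lambda(q,x):=\Phi\big(\sqrt3\,\Phi^{-1}(q)+\sqrt2\,\Phi^{-1}(x)\big),$$
up to errors of $2\delta^{1/3}$ in $q$, in $x$ and in the probability. For comparison, the first-price winner is determined by the sign of $\Phi^{-1}(q)+\Phi^{-1}(x)$. All-pay bidding thus smooths the threshold and reweights position against money, in the same way for all such games. The constants have a simple origin: in one small auction, the change of position, the payment and their combined effect have variances in the ratio $3:2:1$.

Our second result (Theorem 4) covers arbitrary stakes. It reduces the approximation of an all-pay game to polynomially many turn-based stochastic games on essentially the same graph. On an acyclic graph one can round all bids to a grid, because a play contains few auctions. With cycles, the number of auctions is unbounded, and the rounding errors need not be summable. We therefore hold an auction on the grid only when a player is willing to pay a small fee for it, and toss a coin otherwise. The main work is a potential function showing that either player can simulate this scheme in the real game forever, at a small total cost.

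### Motivating Example: A Best-of-$n$ Contest

Suppose that Eve wins if she wins a majority of $n$ auctions, and that she holds 60% of the money. Under first-price Richman bidding she wins surely, for every odd $n$. Under all-pay Richman bidding she still wins surely if $n=1$. As $n\to\infty$, her winning probability tends to $\Phi(\sqrt2\,\Phi^{-1}(0.6))\approx0.64$ (Corollary 7). The case $n=1$ shows that some assumption on the stakes is necessary for the formula.

### Related Work

Bidding games and their connection to random-turn games go back to Lazarus et al. [11], and were extended to infinite duration in [3]. Menz, Wang and Xie [13] study all-pay Richman games with integer bids. The closest works are [4] and [5]. From [4] we take the use of matrix games on a grid of bids, and the form of the guarantee, which allows a small slack in the budget. From [5] we take the use of uniformly random bids in a submartingale argument. Our coin biases are the ones found there for mean-payoff games, and they come from the classical equilibrium of a single all-pay auction [6].

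Several tools come from other areas. We regularize value functions by sup-convolution, as in the theory of viscosity solutions [7]. One term of our potential is inspired by Tanaka's formula for local time. Restarting a near-optimal strategy when it falls behind is a known device in stochastic games; see, e.g., [9]. Functions of the same form as $\Lambda$ occur in the Ehrhard–Borell inequality [10], although we use no result from that theory.

## 2 All-Pay Generalized Bidding Games

**Definition 1 (Game graphs [2]).** A game graph is a finite directed graph $G=(V,E)$ whose vertices are partitioned into Eve's vertices, Adam's vertices and the set $V_b$ of bidding vertices. Every vertex $v$ has a nonempty set $E(v)$ of successors. Vertices outside $V_b$ are called *control vertices*.

**Semantics.** Fix a tax rate $\tau\in[0,1]$. Budgets are normalized so that Eve holds a *share* $x$ and Adam holds $1-x$. At a control vertex, the owner picks a successor. At a bidding vertex, the players simultaneously announce bids $a\in[0,x]$ and $b\in[0,1-x]$, each together with a successor. The token moves to Eve's choice if $a\ge b$, and to Adam's choice otherwise.

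Both players pay their bids. A fraction $\tau$ of each payment goes to the bank, and the rest goes to the opponent. Eve's new share is therefore
$$\operatorname{sh}(x;a,b)=\frac{B}{B+C},\qquad B=x-a+(1-\tau)b,\quad C=1-x-b+(1-\tau)a, \tag{1}$$
with $0/0:=1/2$. This is nondecreasing in $b$ when $a<x$. When $B+C>0$,
$$\operatorname{sh}(x;a,b)-x=\frac{\nu_x(a,b)}{1-\tau(a+b)},\qquad \nu_x(a,b):=-a+(1-\tau)b+\tau x(a+b). \tag{2}$$
The case $\tau=0$ is *Richman* bidding, $\tau=1$ is *poorman* bidding, and the others are *taxman* bidding. The variant in which the winner moves after seeing both bids is also covered: give each bidding vertex two successors, one owned by each player, as in [2].

**Specifications and values.** A specification is a Borel set $\varphi$ of infinite paths. It is *prefix-independent* if membership is unaffected by adding or removing a finite prefix. Strategies are randomized and measurable, and may depend on all past vertices and bids. From vertex $v$ with share $x$, the lower and upper values are
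$$\underline{\mathrm{val}}(v,x)=\sup_{\text{Eve}}\inf_{\text{Adam}}\Pr[\varphi]\ \le\ \overline{\mathrm{val}}(v,x)=\inf_{\text{Adam}}\sup_{\text{Eve}}\Pr[\varphi].$$

## 3 Bridging All-Pay Games and Stochastic Games

### 3.1 Preliminaries on Stochastic Games

We use finite turn-based stochastic games with rational probabilities. For a Borel winning set $C$ and a finite path $\rho$, let $\mathrm{val}_C(\rho)$ be Eve's value when the play continues from $\rho$. It satisfies the usual one-step equations: a maximum at Eve's vertices, a minimum at Adam's, and an average at random vertices.

**Theorem 2 (Martin [12]; see also [15, Proposition A.1]).** *Such games are determined for every Borel winning set $\varphi$. For every finite path $\rho$ and every $\delta>0$, there is a closed set $C\subseteq\varphi$ with $\mathrm{val}_C(\rho)\ge\mathrm{val}_\varphi(\rho)-\delta$.*

Our stochastic games contain auxiliary vertices, such as coin tosses, which we omit from paths. This is harmless in Theorem 2, since omitting them is a continuous map on a compact space. Closed sets are useful for the following reason:

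> $(\ast)$ If $C$ is closed and $\mathrm{val}_C(\rho)>0$ for all sufficiently long prefixes $\rho$ of a path, then the path belongs to $C$.

Indeed, each such prefix extends to an element of $C$. We also use the standard fact that a bounded submartingale converges and has finite expected total drift. In particular, steps that gain a fixed positive amount, surely or in conditional expectation, almost surely occur only finitely often.

### 3.2 Exchanging Auctions for Coin Tosses

In the *random-turn game* on $G$, a fair coin decides who moves at each bidding vertex. Write $q(\rho)=\mathrm{val}_\varphi(\rho)$ for its value. If $\rho$ ends in $v\in V_b$, its *stake* is $\max_{v'\in E(v)}q(\rho v')-\min_{v'\in E(v)}q(\rho v')$.

**Theorem 3 (Gaussian law).** *There is an absolute constant $\delta_0>0$ with the following property. Let $\tau=0$, let $\varphi$ be Borel, and suppose that all stakes of finite paths from $v$ are at most $\delta\in(0,\delta_0]$. Put $q=q(v)$ and $\varepsilon=2\delta^{1/3}$. Then for all $x\in[0,1]$,*
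$$\Lambda(q-\varepsilon,x-\varepsilon)-\varepsilon\ \le\ \underline{\mathrm{val}}(v,x)\ \le\ \overline{\mathrm{val}}(v,x)\ \le\ \Lambda(q+\varepsilon,x+\varepsilon)+\varepsilon .$$
*On the left, $\Lambda$ is read as $0$ if an argument is at most $0$. On the right, it is read as $1$ if an argument is at least $1$.*

**Theorem 4 (Reduction to stochastic games).** *Let $\varphi$ be Borel and prefix-independent. Given $G$, a vertex $v$, rational $\tau,x\in[0,1]$ and $\varepsilon>0$, one can compute a number $r$ such that*
$$\underline{\mathrm{val}}(v,x')\ge r-\varepsilon\ \text{ for all }x'\ge x+\varepsilon,\qquad \overline{\mathrm{val}}(v,x')\le r+\varepsilon\ \text{ for all }x'\le x-\varepsilon .$$
*The algorithm runs in time polynomial in the input size and $1/\varepsilon$. It uses an oracle that approximates values of turn-based stochastic games with specification $\varphi$, extended by a winning and a losing sink.*

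The slack in the budget is natural, since the value is discontinuous in $x$ already for a single auction.

Stochastic parity games reduce in polynomial time to simple stochastic games [1]. By a recent result of OpenAI [14], explained by Fearnley [8], the latter can be solved in polynomial time. Reachability and safety become parity specifications once the target or unsafe vertices are made absorbing. This gives the following corollary, which is our only use of [14].

**Corollary 5 (Approximation scheme).** *For reachability, safety and parity specifications, the number $r$ of Theorem 4 can be computed without an oracle, in time polynomial in the input size and $1/\varepsilon$.*

## 4 Games with Small Stakes

In this section $\tau=0$, so bids $a,b$ change Eve's share to $x-a+b$. Put $\eta=\delta^{1/3}$. For $f,x\in(\eta,1]$ define
$$u=\Phi^{-1}(f-\eta),\qquad w=\Phi^{-1}(x-\eta),\qquad \zeta=\sqrt3\,u+\sqrt2\,w-\eta,\qquad \Pi(f,x)=\Phi(\zeta).$$
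Set $\Pi(f,x)=0$ if $f\le\eta$ or $x\le\eta$. On $[0,1]^2$, the function $\Pi$ is continuous and nondecreasing in both arguments. Where it is positive, it is strictly increasing in $f$.

**Lemma 6 (One auction, proof in Appendix A).** *Let $\delta$ be sufficiently small, $\Pi(f,x)>\eta$, $0\le s\le2\delta$ and $f+s\le1$. Put $h=s/\Phi'(u)$, draw $\xi$ uniformly from $[0,1]$, and let*
$$a=m(\xi):=\Phi'(w)\big(\sqrt6\,h\,\xi+3wh^2\,\xi(1-\xi)\big).$$
*Then $0\le a\le x$. For every $b\in[0,1-x]$,*
$$\mathbb E\,\Pi(f+\sigma s,\;x-a+b)\ge\Pi(f,x),$$
*where $\sigma=1$ if $a>b$ and $\sigma=-1$ otherwise.*

The uniform part of the bid makes Adam indifferent to first order. The quadratic correction makes him indifferent to second order.

**Proof of Theorem 3.** We prove the lower bound. The upper bound follows by exchanging the players, since $\Lambda(1-q,1-x)=1-\Lambda(q,x)$ and Lemma 6 counts ties as losses.

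*The strategy.* Let $\rho$ be the path so far. Eve maintains a closed set $C\subseteq\varphi$ and the number $f=\mathrm{val}_C(\rho)\le q(\rho)$. Initially she uses Theorem 2 to obtain $f\ge q(\rho)-\delta/2$. Whenever $f<q(\rho)-\delta$, she *restarts*: she picks a new $C$ with $f\ge q(\rho)-\delta/2$. If $\Pi(f,x)\le\eta$ after any such restart has been made, she *gives up*, and we stop the process.

For a successor $v'$, let
$$g(v')=\max\{\mathrm{val}_C(\rho v'),\ q(\rho v')-\delta\}.$$
After a move to $v'$, the new value of $f$ is at least $g(v')$. If the move causes a restart, it is at least $g(v')+\delta/2$. Eve always chooses a successor that maximizes $g$. At a control vertex, the one-step equations then give $g(v')\ge f$.

At a bidding vertex, let $g^+$ and $g^-$ be the maximum and minimum of $g$, and put $s=\max\{0,f-g^-\}$. Since $f\le(g^++g^-)/2$, we have $g^+\ge f+s$ and $g^-\ge f-s$. The bound on the stakes gives $g^-\ge q(\rho)-3\delta/2$, so $s\le2\delta$. Eve bids as in Lemma 6.

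*The analysis.* In every step, $\mathbb E\,\Pi(g(v'),x')\ge\Pi(f,x)$, where $x'$ is the new share. So $\Pi(f,x)$ is a submartingale with values in $[0,1]$, against every strategy of Adam.

The function $\Pi(f,x)-\Pi(f-\delta/2,x)$ has a positive minimum on the compact set $\{\Pi\ge\eta\}$. Every restart after which Eve does not give up gains at least this amount. Hence there are almost surely finitely many restarts. If Eve never gives up, then $f$ stays positive, and by $(\ast)$ the path lies in the last set $C\subseteq\varphi$.

Finally, $\Pi\le\eta$ when she gives up. Writing $\Pi_0$ for the initial value of $\Pi$, we obtain
$$\Pr[\varphi]\ge\Pi_0-\eta\ge\Lambda(q-2\eta,x-2\eta)-2\eta.\qquad\square$$

**Corollary 7 (Long contests).** *Let $\tau=0$ and $x\in(0,1)$. In the following games, both values converge to the stated limit as $n\to\infty$.*

1. *Tug-of-war on the path $0,\dots,n$, in which Eve must reach $n$ before $0$, started at $\lfloor qn\rfloor$ with $q\in(0,1)$. The limit is $\Lambda(q,x)$.*
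2. *A contest in which each auction changes a score by $\pm1$, the score starts at $\lfloor t\sqrt n\rfloor$, and Eve wins if it is positive after $n$ auctions. The limit is $\Phi(\sqrt3\,t+\sqrt2\,\Phi^{-1}(x))$.*

**Proof.** In the first game, vertex $k$ has random-turn value $k/n$, so all stakes are at most $2/n$.

For the second game, let $S$ be the score after $n$ auctions, and let $k=\lceil n^{1/4}\rceil$. Make Eve's task harder as follows. If $0<S<k$, play continues, and she must bring the score to $k$ before it hits $0$. The random-turn value after $n$ auctions is then $S/k$ truncated to $[0,1]$. Hence all stakes are at most $2/k$. By the central limit theorem, the initial random-turn value tends to $\Phi(t)$. Theorem 3 gives the lower bound, and the same modification for Adam gives the upper bound. $\square$

## 5 Games with Arbitrary Stakes

We now prove Theorem 4. Assume that $1/\varepsilon$ is an integer and at least $100$. With $n=|V|$, set
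$$H=n/\varepsilon,\qquad \theta=H^{-11},\qquad s=H^{-18},\qquad c=H^{-53},\qquad N=H^{55},$$
and let $Z=\{0,\frac1N,\dots,1\}$. We have not optimized the exponents.

### 5.1 The Algorithm

**Coins.** For $z\in Z$, let $\hat z$ be the point of $[\varepsilon,1-\varepsilon]$ nearest to $z$. Define
$$\alpha=1-\tau\hat z,\qquad \beta=1-\tau+\tau\hat z,\qquad m=\max\{\alpha,\beta\},\qquad \pi_z=\frac\beta m\Big(1-\frac{\alpha}{2m}\Big).$$
Then $\nu_{\hat z}(a,b)=-\alpha a+\beta b$. Also $m\ge\frac12$, $\pi_z\in[\frac\varepsilon2,1-\frac\varepsilon2]$ and $\pi_{1-z}=1-\pi_z$.

**Stochastic games.** Given a table $A\colon V_b\times Z\to[0,1]$, put $A^-=\max\{A-c,0\}$ and $A^+=\min\{A+c,1\}$. The game $S_z$ is played on $G$ with two additional sinks. At a bidding vertex $v$:

1. Eve may stop the game, and then wins with probability $A^-(v,z)$.
2. If she does not, Adam may stop it, and then Eve wins with probability $A^+(v,z)$.
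3. If neither stops, Eve moves with probability $\pi_z$, and Adam moves otherwise.

Stopping is implemented by a random move to the sinks. If nobody ever stops, Eve wins if and only if the path is in $\varphi$.

Let $U(v,z)$ be the value of $S_z$ at $v$. By prefix-independence, the past is irrelevant to it. For $v\in V_b$, the number $U(v,z)$ is the median of $A^-(v,z)$, $A^+(v,z)$ and
$$\pi_z\max_{u\in E(v)}U(u,z)+(1-\pi_z)\min_{u\in E(v)}U(u,z). \tag{3}$$

**Matrix games.** For $v\in V_b$ and $z\in Z$, consider the following matrix game. Its rows $(a,u)$ and columns $(b,u')$ have $a,b\in Z$, $a\le z$, $b\le1-z$ and $u,u'\in E(v)$. Let $v'=u$ if $a\ge b$, and $v'=u'$ otherwise. Let $z'$ be $\operatorname{sh}(z;a,b)$ rounded down to $Z$. The entry is $U(v',z')$. Denote the value of this matrix game by $F(A)(v,z)$.

**Lemma 8 (An approximate fixed point).** *A table $A$ with $\|A-F(A)\|_\infty\le c/2$ can be computed in polynomial time with the oracle.*

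**Proof.** Values of stochastic games and of matrix games are nonexpansive in their payoffs, so $F$ is nonexpansive. Let $\kappa=c/10$, and let $A^*$ be the fixed point of the contraction $(1-\kappa)F$. Iterate this contraction $\kappa^{-2}$ times, rounding each result to a table with error at most $\kappa^2$. Each iteration solves $N+1$ stochastic games and polynomially many linear programs. The result satisfies $\|A-A^*\|\le(1-\kappa)^{\kappa^{-2}}+\kappa\le2\kappa$. Hence $\|A-F(A)\|\le2\kappa+\kappa+2\kappa=c/2$. $\square$

Fix such a table $A$ and the corresponding $U$.

**Proposition 9 (Simulation).** *Let $z_0\in Z$. If $x\ge z_0+3\varepsilon$, then $\underline{\mathrm{val}}(v,x)\ge U(v,z_0)-4\varepsilon$. If $x\le z_0-3\varepsilon$, then $\overline{\mathrm{val}}(v,x)\le U(v,z_0)+4\varepsilon$.*

Theorem 4 follows: round $x$ down to $z_0\in Z$, output $U(v,z_0)$ to within $\varepsilon$, and replace $\varepsilon$ by $\varepsilon/5$.

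We prove the first claim of the proposition. The second follows by exchanging the players. The construction is symmetric except for the order of the offers to stop, the direction of rounding, and the tie rule. Our proof does not depend on the first two, and the tie rule is treated in Appendix B.

### 5.2 The Potential

Let $\psi(t)=(\max\{t,0\}/\varepsilon)^2$, and define
$$M(u,y)=\max\Big\{0,\ \max_{z\in Z}\big[U(u,z)-\psi(z-y)\big]\Big\}\qquad(u\in V,\ y\in\mathbb R).$$
This function takes values in $[0,1]$. It is $(2/\varepsilon)$-Lipschitz in $y$, because a term can be positive only if $z-y<\varepsilon$. Since $\psi''\le2/\varepsilon^2$, the function $M(u,y)+y^2/\varepsilon^2$ is convex in $y$. Next define
$$Q(p,y)=\sum_{u\in V}\max\{p,M(u,y)\}+\frac{ny^2}{\varepsilon^2}+p^2+y^2,\qquad \omega(e)=\varepsilon e-\psi(3\varepsilon-e),$$
$$\Psi(p,y,e)=p+\theta Q(p,y)+\omega(e).$$
The following properties are immediate from the definitions.

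- **(P1)** $Q-p^2-y^2$ is convex. We have $0\le Q\le H^3$ on $[0,1]\times[-1,2]$. On $(0,1]\times[-1,1]$, every subgradient $(\gamma_p,\gamma_y)$ of $Q$ has $0\le\gamma_p\le H^3$ and $|\gamma_y|\le H^3$.
- **(P2)** $\omega(e+\Delta)\ge\omega(e)+\omega'(e)\Delta-\Delta^2/\varepsilon^2$. For $e\ge2\varepsilon$, we have $\varepsilon\le\omega'(e)\le3/\varepsilon$.
- **(P3)** $\Psi$ is increasing in $p$ for $p\ge-1$.

Eve keeps a *main account* $y\in\frac1N\mathbb Z$ and a *reserve* $e$, with the invariant
$$x\ge y+e. \tag{4}$$
Initially $y=z_0$ and $e=3\varepsilon$. At vertex $v$, write $p=M(v,y)$. Eve is *active* while $p>0$ and $e\ge2\varepsilon$. Otherwise she gives up, and we stop the process.

While active, she holds a *maximizer* $z\in Z$ with $p=U(v,z)-\psi(z-y)$. Then $z<y+\varepsilon$, and therefore
$$x>z+\varepsilon,\qquad x\ge\hat z,\qquad -\varepsilon<y\le1,\qquad e\le1+\varepsilon. \tag{5}$$
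In particular, the triple $(v,y,z)$ takes only finitely many values. We write $\pi=\pi_z$. At a bidding vertex, let $W$ and $L$ be the maximum and minimum of $M(u,y)$ over $u\in E(v)$.

The first lemma lets Eve imitate a coin toss using only her reserve, at a cost quadratic in the prize $J$.

**Lemma 10 (Coin auctions, proof in Appendix B).** *Let Eve be active and $0\le J\le3s$. She has a random legal bid $a$, and a rule $\Delta e=\Delta e(a,b)$ with $|\Delta e|\le\varepsilon$, such that for every legal bid $b$ of Adam, $\operatorname{sh}(x;a,b)\ge x+\Delta e$ and*
$$\mathbb E\big[J(\mathbf 1_{a>b}-\pi)+\omega(e+\Delta e)-\omega(e)\big]\ge-10H^4J^2 .$$

This cost will be paid by the kink of $Q$ at $p=M(v,y)$, whose gain is linear in $J$. The second lemma lets Eve play the matrix game. Its errors are paid either by the fee $c$ or by the strict convexity of $Q$.

**Lemma 11 (Grid auctions, proof in Appendix B).** *Let Eve be active at $v\in V_b$. Suppose that either*

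(a) *$U(v,z)=A^-(v,z)$, or*

(b) *$U(v,z)>A^-(v,z)$ and $\min\{W-p,\ p-L\}\ge\varepsilon s/2$.*

*Then she has a random action and an update of $(y,e)$ that preserves (4) and raises $\Psi$ by at least $c/4$ in expectation, against every action of Adam. The update changes $y$ by $z'-z$ for some $z'\in Z$, and changes $e$ by at most $\varepsilon$.*

### 5.3 The Strategy

**Phases.** The play is divided into phases $i=0,1,\dots$. Within a phase, $y$, $z$, $p$ and $U(v,z)$ are constant. Eve chooses a maximizer $z$ at the start of each phase.

Choose $\delta>0$ smaller than every nonzero difference between two of the finitely many numbers $0$, $U(u,z)$ and $A^-(u,z)$. Let $\rho$ be the path since the start of the current phase. As in Section 4, Eve maintains a closed subset $C$ of her winning set in $S_z$, and the number $f=\mathrm{val}_C(\rho)\le U(v,z)$. She chooses $C$ with $f\ge U(v,z)-\delta/2$ at the start of the phase. She *restarts* with such a set whenever $f<U(v,z)-\delta$. If she gives up at the start of a phase, we put $f=0$.

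The full potential is
$$\Pi=\Psi(p,y,e)+2^{-i}s\,(f+f^2-4).$$
The last term lies in $[-4\cdot2^{-i}s,\ -2\cdot2^{-i}s]$, so it cannot decrease when a new phase begins. A restart raises it by at least $2^{-i}s\delta/2$.

**Control vertices.** At her own vertices, Eve picks a successor $v'$ maximizing $\mathrm{val}_C(\rho v')$. This preserves $f$, so $U(v',z)\ge f\ge U(v,z)-\delta$. By the choice of $\delta$, we get $U(v',z)\ge U(v,z)$. At Adam's vertices, neither $f$ nor $U(\cdot,z)$ can decrease. In both cases $M(v',y)\ge p$.

If $M(v',y)=p$, then $U(v',z)=U(v,z)$, the point $z$ is still a maximizer, and the phase continues. Otherwise a new phase begins, and $\Pi$ gains at least $M(v',y)-p$.

**Bidding vertices.** If $U(v,z)=A^-(v,z)$, Eve plays Lemma 11(a), and a new phase begins.

Otherwise $U(v,z)$ is at most the quantity (3). Since $M(u,y)\ge U(u,z)-\psi(z-y)$ for all $u$, this gives
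$$p\le\pi W+(1-\pi)L. \tag{6}$$
Put $J=\min\{s,\ (W-p)/(1-\pi)\}\ge0$. There are three cases.

*Case 1 (large stake): $J>0$ and $L<p-\pi J$.* If $J$ were equal to $(W-p)/(1-\pi)$, then (6) would give $L\ge p-\pi J$. So $J=s$, and both $W-p$ and $p-L$ are at least $\varepsilon s/2$. Eve plays Lemma 11(b), and a new phase begins.

*Case 2 (small stake): $J>0$ and $L\ge p-\pi J$.* Eve keeps $y$ fixed and names a successor attaining $W$. The new value of $p$ is at least $p+\Delta$, where $\Delta=J(\mathbf 1_{a>b}-\pi)$ and $|\Delta|\ge\varepsilon J/2$.

The summand $u=v$ of $Q(p+\Delta,y)$ equals $p+\Delta/2+|\Delta|/2$, and the rest of $Q$ is convex in $p$. So for some $\gamma\in[0,H^3]$ independent of $\Delta$,
$$Q(p+\Delta,y)\ge Q(p,y)+\gamma\Delta+|\Delta|/2 .$$
Eve bids as in Lemma 10 with prize $(1+\theta\gamma)J\le2J$. By (P3), the expected gain of $\Psi$ is at least
$$\theta\varepsilon J/4-40H^4J^2\ \ge\ H^{-12}J/8.$$
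A new phase begins.

*Case 3 (no stake): $J=0$.* Here $W=p$, so $U(u,z)\le U(v,z)$ for all successors $u$. Since $U(v,z)$ is at most (3), all these inequalities are equalities. Thus $p$ is unchanged, $z$ remains a maximizer, and the phase continues.

Let $f^+$ and $f^-$ be the maximum and minimum of $\mathrm{val}_C(\rho u)$ over the successors. We have $f\ge U(v,z)-\delta>A^-(v,z)$, so stopping cannot secure $f$ for Eve. Hence $f\le\pi f^++(1-\pi)f^-$. Put $j=\max\{0,f-f^-\}/\pi\le1$. Eve names a successor attaining $f^+$. The new value of $f$ is then at least $f+\Delta\ge0$, where $\Delta=j(\mathbf 1_{a>b}-\pi)$.

With $\varrho=2^{-i}s$, the last term of $\Pi$ grows by at least $\varrho(1+2f)\Delta+\varrho\Delta^2$. Eve bids as in Lemma 10 with prize $\varrho(1+2f)j\le3\varrho j$. The expected gain of $\Pi$ is at least
$$\varrho(\varepsilon j/2)^2-90H^4\varrho^2j^2\ \ge\ 0 .$$

**Proof of Proposition 9.** By the case analysis, $\Pi$ is a submartingale against every strategy of Adam. It is bounded, since (5) and the update rules keep $y\in[-1,2]$ and $e\in[\varepsilon,2]$.

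Every step that ends a phase has a positive gain, surely or in expectation. These gains are bounded below by a positive constant, because $(v,y,z)$ takes finitely many values. So there are almost surely finitely many phases. Likewise, each phase almost surely contains finitely many restarts.

Suppose that Eve never gives up. In the last phase, after the last restart, $\mathrm{val}_C(\rho)\ge U(v,z)-\delta>0$ forever. By $(\ast)$, the path of this phase lies in $C$. It visits no sink, so it belongs to $\varphi$. By prefix-independence, Eve wins.

Initially $\Pi\ge U(v,z_0)-4s\ge U(v,z_0)-\varepsilon$. At all times $\Pi\le1+3\varepsilon$. When Eve gives up, either $p=0$ or $\omega(e)\le2\varepsilon^2-1$, and in both cases $\Pi\le3\varepsilon$. Therefore she never gives up with probability at least $U(v,z_0)-4\varepsilon$. $\square$

## 6 Conclusions and Future Directions

The connection between bidding games and stochastic games extends to all-pay auctions. With Richman payments and small stakes, it is an explicit formula. With arbitrary stakes and any tax rate, it is a polynomial-time reduction for approximating the value.

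Several questions remain open. We do not know the optimal error exponent in Theorem 3, or whether poorman bidding has a comparable law. The running time in Theorem 4 is a polynomial of very high degree, and the algorithm outputs values but not finite descriptions of the strategies. We also leave open whether the dependence on $1/\varepsilon$ can be made polylogarithmic, and whether exact comparison of the value with a rational number is decidable.

## References

1. D. Andersson and P. B. Miltersen. The complexity of solving stochastic games on graphs. ISAAC 2009.
2. A. Asadi, T. A. Henzinger, E. K. Goharshady, P. Kebis and K. Mallik. Generalized bidding games: Where bidding and stochastic games meet. arXiv:2606.29420, 2026.
3. G. Avni, T. A. Henzinger and V. Chonev. Infinite-duration bidding games. *J. ACM* 66, 2019.
4. G. Avni, R. Ibsen-Jensen and J. Tkadlec. All-pay bidding games on graphs. AAAI 2020.
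5. G. Avni, I. Jecker and Đ. Žikelić. Infinite-duration all-pay bidding games. SODA 2021.
6. M. R. Baye, D. Kovenock and C. G. de Vries. The all-pay auction with complete information. *Economic Theory* 8, 1996.
7. M. G. Crandall, H. Ishii and P.-L. Lions. User's guide to viscosity solutions of second order partial differential equations. *Bull. Amer. Math. Soc.* 27, 1992.
8. J. Fearnley. How OpenAI solved the $L_\infty$-norm contraction problem in polynomial time. arXiv:2612.02217, 2026.
9. H. Gimbert and E. Kelmendi. Submixing and shift-invariant stochastic games. *Int. J. Game Theory* 52, 2023.
10. R. van Handel. The Borell–Ehrhard game. *Probab. Theory Related Fields* 170, 2018.
11. A. J. Lazarus, D. E. Loeb, J. G. Propp, W. R. Stromquist and D. H. Ullman. Combinatorial games under auction play. *Games Econom. Behav.* 27, 1999.
12. D. A. Martin. The determinacy of Blackwell games. *J. Symbolic Logic* 63, 1998.
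13. M. Menz, J. Wang and J. Xie. Discrete all-pay bidding games. arXiv:1504.02799, 2015.
14. OpenAI. Strongly polynomial linear programming. Manuscript, 2026.
15. E. Shmaya. The determinacy of infinite games with eventual perfect monitoring. *Proc. Amer. Math. Soc.* 139, 2011.

## A Omitted Proof of Section 4

**Proof of Lemma 6.** If $s=0$, Eve bids $0$ and the claim follows from monotonicity. Assume $s>0$. All constants in $O(\cdot)$ are absolute.

*Range of the variables.* Let $R=\Phi^{-1}(1-\eta)$, so that $R^2\le2\ln(1/\eta)$. Since $f,x\le1$, we have $u,w\le R$. Since $\Pi>\eta$, we have $\zeta>-R$. It follows that
$$|u|\le\frac{1+\sqrt2}{\sqrt3}R,\qquad |w|\le2R,\qquad |\zeta|\le4R .$$
As $(1+\sqrt2)^2/3<1.95$, we get $\Phi'(u)\ge\eta^{1.95}/\sqrt{2\pi}$. Hence $h=O(\eta^{1.05})$, and
$$R^2h=o(\eta)\qquad\text{as }\delta\to0. \tag{7}$$
In particular, $m$ is strictly increasing on $[0,1]$, with $m(0)=0$ and $m(1)<\eta<x$. So the bid is legal.

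If $b>m(1)$, replacing $b$ by $m(1)$ leaves $\sigma$ unchanged and only lowers Eve's share. We may therefore assume $b=m(t)$ with $t\in[0,1]$. Then $\sigma=1$ exactly when $\xi>t$.

*Expansions.* For $|y|\le4R$ and $|d|=O(h)$, Taylor's theorem gives
$$\Phi^{-1}\big(\Phi(y)+\Phi'(y)d\big)=y+d+\tfrac12yd^2+O(R^2h^3), \tag{8}$$
$$\Phi(y+d)=\Phi(y)+\Phi'(y)\big(d-\tfrac12yd^2+O(R^2h^3)\big). \tag{9}$$
Here we use that $\Phi'$ varies by a bounded factor within distance $O(h)$ of $y$, which follows from (7).

Apply (8) to $u$ with $d=\sigma h$, and to $w$ with $d=(m(t)-m(\xi))/\Phi'(w)$. The changes of $u$ and $w$ are
$$\Delta u=\sigma h+\tfrac12uh^2+O(R^2h^3),$$
$$\Delta w=-\sqrt6\,h(\xi-t)+3wh^2\big[(\xi-t)^2-\xi(1-\xi)+t(1-t)\big]+O(R^2h^3).$$
For every $t$, the square bracket has mean $(\frac13-t+t^2)-\frac16+t-t^2=\frac16$.

The first-order part of $\Delta\zeta=\sqrt3\,\Delta u+\sqrt2\,\Delta w$ is $\sqrt3\,h\,(\sigma-2(\xi-t))$. For every $t$, the variable $\sigma-2(\xi-t)$ is uniform on $[-1,1]$: it covers $(2t-1,1)$ when $\xi>t$, and $(-1,2t-1)$ when $\xi<t$, with slope $-2$ in both cases. Consequently
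$$\mathbb E\,\Delta\zeta=\tfrac12(\sqrt3\,u+\sqrt2\,w)h^2+O(R^2h^3)=\tfrac12(\zeta+\eta)h^2+O(R^2h^3),$$
$$\mathbb E\,(\Delta\zeta)^2=h^2+O(Rh^3).$$
Now (9) yields
$$\mathbb E\,\Phi(\zeta+\Delta\zeta)-\Phi(\zeta)=\Phi'(\zeta)\,h^2\big(\eta/2+O(R^2h)\big).$$
By (7), this is nonnegative for sufficiently small $\delta$. $\square$

## B Omitted Proofs of Section 5

**Proof of Lemma 10.** If $J=0$, Eve bids $0$ and takes $\Delta e=0$. Otherwise put $\ell=J/\omega'(e)\le J/\varepsilon\le3H^{-17}$. With probability $\beta/m$, Eve bids uniformly in $[0,\ell/m]$. Otherwise she bids $0$. This is legal, since $\ell/m\le2\ell<\varepsilon<x$.

Replacing $b$ by $\min\{b,\ell/m\}$ does not change the event $a>b$ and does not raise Eve's share. So assume $b\le\ell/m$. Then $\Pr[a>b]=\beta/m-\beta b/\ell$ and $\mathbb E\,a=\beta\ell/(2m^2)$, which gives
$$\mathbb E\big[\ell\,\mathbf 1_{a>b}-\alpha a+\beta b\big]=\ell\pi. \tag{10}$$

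Since $x\ge\hat z$, we have $\nu_x(a,b)\ge-\alpha a+\beta b$. Also $|-\alpha a+\beta b|\le2\ell$ and $a+b\le4\ell\le\frac12$. By (2), Eve's share grows by at least
$$\Delta e:=-\alpha a+\beta b-16\ell^2,$$
and $|\Delta e|\le3\ell\le\varepsilon$. Multiplying (10) by $\omega'(e)$ and using (P2), the expectation in the lemma is at least
$$-16\,\omega'(e)\,\ell^2-9\ell^2/\varepsilon^2\ \ge\ -10\,\ell^2/\varepsilon^2\ \ge\ -10H^4J^2.\qquad\square$$

**Proof of Lemma 11.** Let $(\gamma_p,\gamma_y)$ be a subgradient of $Q$ at $(p,y)$, and put
$$\lambda=1-\theta\gamma_y/\omega'(e).$$
By (P1) and (P2), $|\lambda-1|\le H^{-7}\le\varepsilon/4$. Eve will play the matrix game at $(v,z)$ with all bids multiplied by $\lambda$. The scaling moves just enough money to or from the reserve to cancel the first-order effect of $y$ on $Q$.

*Step 1: Translating the bids.* When Eve draws the row $(a,u)$, she bids $\lambda a$ and names $u$. Suppose that Adam bids $\tilde b$ and names $u'$. Let $b$ be $\tilde b/\lambda$ rounded up to a multiple of $1/N$. Then $\lambda a\ge\tilde b$ if and only if $a\ge b$. So the token moves to the vertex $v'$ that the matrix game assigns to the row $(a,u)$ and the column $(b,u')$.

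In the symmetric argument for Adam, who loses ties, the opponent's bid is rounded down instead. In both versions $|\tilde b-\lambda b|\le\lambda/N$, which is all that we use below.

Put $\tilde x=x-\lambda/N$. By (5), $\tilde x\ge z+\varepsilon/2$, so $\lambda a<\tilde x$ and Eve's bid is legal. Moreover,
$$b\le\frac{1-z-\varepsilon}{1-\varepsilon/4}+\frac1N<1-z .$$
So $(b,u')$ is a column of the matrix game, and $1-\tau(a+b)>0$.

*Step 2: The budgets.* In (1), passing from $(x;\lambda a,\tilde b)$ to $(\tilde x;\lambda a,\lambda b)$ does not raise $B$ and does not lower $C$, and $B$ stays positive. Hence Eve's new share $x'$ is at least $\operatorname{sh}(\tilde x;\lambda a,\lambda b)$, and $1-\lambda\tau(a+b)>0$.

Let $D=\operatorname{sh}(z;a,b)-z$. By (2),
$$\operatorname{sh}(\tilde x;\lambda a,\lambda b)-\tilde x-\lambda D=\frac{\lambda\tau(a+b)\big[(\tilde x-z)-(1-\lambda)D\big]}{1-\lambda\tau(a+b)}\ \ge\ 0,$$
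because $\tilde x-z\ge\varepsilon/2\ge|1-\lambda|$ and $|D|\le1$. Define
$$\Delta y=z'-z,\qquad \Delta e=(\lambda-1)\Delta y-4/N .$$
Since $|D-\Delta y|\le1/N$, we obtain $x'\ge x+\lambda\Delta y-4/N=x+\Delta y+\Delta e$. So adding $\Delta y$ to $y$ and $\Delta e$ to $e$ preserves (4), and $|\Delta e|\le\varepsilon$.

*Step 3: The potential.* Let $\Delta p=M(v',y+\Delta y)-p$. By (P1), $Q$ grows by at least $\gamma_p\Delta p+\gamma_y\Delta y+\Delta p^2+\Delta y^2$. By (P2) and the choice of $\lambda$, the function $\omega$ grows by at least
$$-\theta\gamma_y\Delta y-\frac{12H}{N}-H^2\Big(2H^{-14}\Delta y^2+\frac{32}{N^2}\Big)\ \ge\ -\theta\gamma_y\Delta y-\frac\theta2\Delta y^2-\frac c4 .$$
Therefore $\Psi$ grows by at least $g-c/4$, where
$$g:=(1+\theta\gamma_p)\Delta p+\tfrac\theta2\big(\Delta p^2+\Delta y^2\big),\qquad 1\le1+\theta\gamma_p\le2 .$$
The number $g$ depends only on the row and the column. Eve plays an optimal strategy of the matrix game with entries $g$. It remains to show that this game has value at least $c/2$.

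*Step 4: The value of $g$.* Since $z'-(y+\Delta y)=z-y$, the definition of $M$ gives $\Delta p\ge U(v',z')-U(v,z)$. Let $\mu$ be an optimal row strategy in the game defining $F(A)(v,z)$. Against every column,
$$\mathbb E_\mu\,\Delta p\ \ge\ F(A)(v,z)-U(v,z)\ \ge\ A(v,z)-c/2-U(v,z).$$

In case (a), $U(v,z)\ge p>0$, so $U(v,z)=A(v,z)-c$. Then $\mathbb E_\mu\Delta p\ge c/2$, and we are done.

In case (b), $U(v,z)\le A^+(v,z)\le A(v,z)+c$. So $\mathbb E_\mu\Delta p\ge-3c/2$ against every column. Let $\chi$ be an optimal column strategy for $g$, and put $\mathcal V=\mathbb E_{\mu,\chi}(\Delta p^2+\Delta y^2)$. The value of $g$ is at least $\mathbb E_{\mu,\chi}\,g\ge\theta\mathcal V/2-3c$. This suffices if $\mathcal V\ge7c/\theta$.

Suppose instead that $\mathcal V<7c/\theta$. Let $u^+$ and $u^-$ be successors attaining $W$ and $L$. Obtain $\mu^+$ from $\mu$ by always naming $u^+$, and obtain $\chi^-$ from $\chi$ by always naming $u^-$. The distributions of the bids are unchanged. With $y'=y+\Delta y$,
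$$\mathbb E_{\mu^+,\chi}\Delta p-\mathbb E_{\mu,\chi^-}\Delta p=\mathbb E_{\mu,\chi}\Big[\mathbf 1_{a\ge b}\big(M(u^+,y')-M(v',y')\big)+\mathbf 1_{a<b}\big(M(v',y')-M(u^-,y')\big)\Big].$$
By hypothesis (b) and the Lipschitz bound on $M$, the expression in square brackets is at least $\varepsilon s/2-|\Delta p|-(2/\varepsilon)|\Delta y|$. By Cauchy–Schwarz, its expectation is at least
$$\varepsilon s/2-(3/\varepsilon)\sqrt{\mathcal V}\ \ge\ H^{-19}/2-8H^{-20}\ \ge\ 2c .$$
Hence $\mathbb E_{\mu^+,\chi}\Delta p\ge2c-3c/2=c/2$. Since $\chi$ is optimal, the value of $g$ is at least $\mathbb E_{\mu^+,\chi}\,g\ge c/2$. $\square$
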